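# Measurable functionals of Hermite-driven moving averages: limit theorems of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a stationary moving average of a Hermite process of order $q\ge2$. Limit theorems for $\int_0^{Tt}f(X_s)\,ds$ were known for polynomials and certain entire functions $f$, and the limit they give can be zero. We prove a functional limit theorem for measurable $f$ under a moment condition alone. The limit is a Hermite process or a Brownian motion, according to a rank obtained by shifting the underlying Gaussian noise. Every rank allowed by parity occurs, and the limit is nonzero whenever the rank is finite. In general, neither the moment exponent of $f$ nor the decay exponent of the kernel can be lowered.

## 1. Introduction

### 1.1 Setting

Fix an integer $q\ge2$ and $H\in(\frac12,1)$. Put $\gamma=2(1-H)/q$, so that $q\gamma<1$.

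For $0<\alpha<1$, let $w_\alpha(\lambda)=\mathrm{const}\cdot|\lambda|^{\alpha-1}$ be the spectral density of $|t|^{-\alpha}$. Then $w_\alpha*w_{\alpha'}=w_{\alpha+\alpha'}$ when $\alpha+\alpha'<1$. Write $w=w_\gamma$. Let $\mathfrak H$ be the real Hilbert space of $h\in L^2(w\,d\lambda)$ with $h(-\lambda)=\overline{h(\lambda)}$. Let $Y$ be an isonormal process on $\mathfrak H$, with multiple integrals $I_n$, chaos projections $J_n$ and Malliavin derivative $D$.

Write $\hat y(\xi)=\int e^{i\xi u}y(u)\,du$, and let $\Sigma\lambda$ be the sum of the coordinates of $\lambda$. Set
$$\mathcal K=\Big\{y\in L^1(\mathbb R):\iint|y(u)y(v)|\,|u-v|^{-q\gamma}\,du\,dv<\infty\Big\}\supset L^1\cap L^{1/H}.$$
For $y\in\mathcal K$ and $1\le j\le q$, let
$$Z_j(y)=I_j\big(\hat y(\Sigma\lambda)\big),\qquad Z_0(y)=\int y .$$
Formally, $Z_j(y)=\int y(u):\!Y(u)^j\!:du$, where $Y(u)$ is Gaussian noise with covariance $|u-v|^{-\gamma}$.

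Whenever $j\gamma<1$, the same formula defines $Z^{(j)}_t=Z_j(\mathbf 1_{[0,t]})$. Up to a constant factor, this is the Hermite process of order $j$ and Hurst index $1-j\gamma/2$ [DM, T2].

Fix a real nonzero $x\in\mathcal K$, put $x_t(u)=x(t-u)$, and define
$$X_t=Z_q(x_t)=\int x(t-u)\,dZ^{(q)}_u,\qquad S(t)=\int_0^t\big(f(X_s)-\mathbb Ef(X_0)\big)\,ds .$$
We write $\mu$ for the law of $X_0$ and $\|f\|_p$ for the norm in $L^p(\mu)$.

### 1.2 Previous results

Tran [Tr] treated $f(y)=y^2$. The strongest results known to me are the following two.

* **Garino, Nourdin, Nualart and Salamat** [GNNS, Theorem 2]. Let $f$ be a polynomial. Let $x$ be bounded, supported in $\mathbb R_+$, and $o(s^{-L})$ for some $L>1$. If $q$ is odd and $f$ is not even, then $T^{-1+\gamma/2}S(T\cdot)$ converges in $C[0,1]$ to a multiple of $Z^{(1)}$. Otherwise $T^{-1+\gamma}S(T\cdot)$ converges to a multiple of $Z^{(2)}$.

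* **Gehringer** [G, Theorem A]. Let $f(y)=\sum b_ky^k$ with $|b_k|\le C/k!$. Let $x\in\mathcal K$ satisfy $\iint|x_0(u)x_t(v)||u-v|^{2H-2}du\,dv\le C\min(1,|t|^{2H-2})$. Let $m$ be the *chaos rank*, that is, the first $n\ge1$ with $J_nf(X_0)\neq0$. Then the limit is a multiple of $Z^{(m)}$ if $m\gamma<1$, and Brownian if $m\gamma>1$. The convergence holds in Hölder spaces, and jointly for several functions.

Both results require $f$ to be entire, which excludes sojourn times and $f(y)=|y|$. Both can also give the limit zero, in which case they do not identify the fluctuations. The chaos rank does not resolve this: for $q=2$ it equals $2$ for every nonconstant polynomial (Remark 10).

### 1.3 New results

Replacing the noise $Y(u)$ by $Y(u)+a$ turns $X_0$ into
$$X^{[a]}=\sum_{b=0}^q\binom qb a^bZ_{q-b}(x_0).$$
Let $\mathcal E$ be the space of smooth functions whose derivatives all have polynomial growth. For $f\in\mathcal E$ put
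$$c_n(f)=\frac{d^n}{da^n}\,\mathbb Ef(X^{[a]})\Big|_{a=0}.$$
Lemma 7 shows that $c_n$ extends continuously to $L^p(\mu)$ for every $p>1$. The **shift rank** of $f$ is $\inf\{n\ge1:c_n(f)\ne0\}$.

**Theorem 1.** *Let $m\ge1$ be an integer and $\kappa=\max(1-m\gamma/2,\,1/2)$. Let $f\in L^p(\mu)$ for some finite $p>1/\kappa$, and suppose that $c_n(f)=0$ for $1\le n<m$. Assume one of the following:*

* **(a)** *$J_nf(X_0)=0$ for $1\le n<m$;*
* **(b)** *$x(s)=O(|s|^{-L})$ as $|s|\to\infty$, for some $L>1+H-\kappa$.*

*Then the following limits hold in law as $T\to\infty$, in $C[0,1]$ and in every Hölder space $C^\theta[0,1]$ with $\theta<\kappa-1/p$. Here $W$ is a standard Brownian motion.*

1. *If $m\gamma<1$, then $T^{-\kappa}S(T\cdot)\Rightarrow\dfrac{c_m(f)}{m!}\,Z^{(m)}$.*
2. *If $m\gamma=1$, then $(T\log T)^{-1/2}S(T\cdot)\Rightarrow\sqrt{2/m!}\;c_m(f)\,W$.*
3. *If $m\gamma>1$, then $T^{-1/2}S(T\cdot)\Rightarrow\sigma W$, where $\sigma^2=\lim_T\mathbb ES(T)^2/T<\infty$. Moreover $\sigma>0$ if the shift rank of $f$ is finite.*

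Condition (a) is empty for $m=1$. It holds for $m=2$ if $q$ or $f$ is even, by the symmetry $Y\mapsto-Y$. So the theorem of [GNNS] extends to all $x\in\mathcal K$ and all $f\in L^2(\mu)$, and to some $f$ of infinite variance.

Condition (b) holds for every kernel of [GNNS] when $m\le q$. It holds for all $m$ when $L>H+\frac12$. For such kernels, including the Hermite–Ornstein–Uhlenbeck kernel, Theorem 1 covers every $f\in L^p(\mu)$ with $p>2$. One takes $m$ to be the shift rank, or any integer above $1/\gamma$ if that rank is infinite.

**Example.** Let $q=2$ and $x(s)=e^{-s}\mathbf 1_{s>0}$. Then $\mathbb EX^{[a]}=a^2$ and $\mathbb E(X^{[a]})^2=\mathbb EX_0^2+4\Gamma(H)a^2+a^4$. Hence $f(y)=y^2-4\Gamma(H)y$ has shift rank $4$. The theorems of [GNNS] and [G] give the limit $0$. Theorem 1 gives $T^{1-2H}S(T\cdot)\Rightarrow Z^{(4)}$ for $H>\frac34$, and a nonzero Brownian limit for $H\le\frac34$.

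**Theorem 2.**

1. *Suppose that $0\le x(s)\le C(1+|s|)^{-L}$ with $L>1$. Let $m\ge1$, with $m$ even if $q$ is even. Then some polynomial, and some function in $C_c^\infty$, has shift rank $m$.*
2. *Let $m>q$ and $1<L<1+H-\kappa$. There are a bounded kernel $x(s)=O(|s|^{-L})$ and a polynomial $f$ with all $c_n(f)=0$ for which the normalized processes of Theorem 1 are not tight.*
3. *Let $q=2$, $x(s)=e^{-s}\mathbf 1_{s>0}$, $m\ge1$ and $1<p<1/\kappa$. There is $f\in L^p(\mu)$ with $c_n(f)=0$ for $1\le n<m$ for which these processes are not tight in $C[0,1]$.*

We do not treat the endpoint $p=1/\kappa$, or joint limits for several functions.

**Method and credit.** The main estimate is Proposition 5. It is an analogue, for measurable functions of the non-Gaussian process $X$, of the Gaussian moment inequalities of Taqqu [T1] and Arcones [A].

It rests on Malliavin nondegeneracy. This was proved for the Rosenblatt process in [LNNT], and by Moldavskaya [M] for Hermite integrals of bounded, compactly supported weights, uniformly over compact families. We need general weights and correlated copies of the noise, and we give a direct proof.

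The shift rank is modelled on the power rank of Ho and Hsing [HH], who shift the observed process itself. Estimates related to Lemma 3 appear in [G] and [GNNS, §6]. Section 5 uses the scaling argument of [DM] and a truncation in the spirit of [GS].

## 2. Tools

Constants $C$ never depend on time variables. We use the following standard facts.

**(F1)** On a finite sum of chaoses, all $L^r$ norms ($1\le r<\infty$) and all Malliavin–Sobolev norms are equivalent. Each $J_n$ maps $L^p$ boundedly to $L^r$ for $p>1$ and $r<\infty$. Hence $\Pi_M=\mathrm{Id}-\sum_{n<M}J_n$ is bounded on $L^p$ for $1<p<\infty$ [N, Ch. 1].

**(F2)** Let $F\in(\mathbb D^\infty)^k$ have a Malliavin determinant with all negative moments. Let $G\in\mathbb D^\infty$, and let $\psi$ be smooth with derivatives of polynomial growth. Then $\mathbb E[G\,\partial^{\mathbf j}\psi(F)]=\mathbb E[\psi(F)H_{\mathbf j}]$ for a weight $H_{\mathbf j}$ that does not depend on $\psi$. Each norm $\|H_{\mathbf j}\|_r$, $r<\infty$, is at most a constant times a Sobolev norm of $G$. The constant is controlled by finitely many Sobolev norms of $F$ and negative moments of the determinant [N, Prop. 2.1.4].

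**(F3)** Consider vectors of multiple integrals of fixed orders whose covariance matrices converge. Suppose that each component $I_n(h)$ satisfies $\|h\otimes_jh\|\to0$ for $1\le j<n$. Then the vectors converge in law to a Gaussian vector. This is due to Nualart–Peccati and Peccati–Tudor [NP, Thms. 5.2.7, 6.2.3].

**(F4)** On a product of probability spaces, if each coordinate occurs in at most $q$ of the functions $F_e$, then $\int\prod_e|F_e|\le\prod_e\|F_e\|_q$ (Finner [F]).

For $f\in\mathcal E$ the chain rule gives
$$D^nf(X_t)=\sum_\pi f^{(|\pi|)}(X_t)\bigotimes_{B\in\pi}D^{|B|}X_t.\tag{1}$$
Throughout, $\pi$ runs over the partitions of $\{1,\dots,n\}$ into blocks of size at most $q$.

Define
$$\omega(t)=\Big(\iint|x_0(u)x_t(v)|\,|u-v|^{-q\gamma}\,du\,dv\Big)^{1/q}.$$

**Lemma 3.** *The function $\omega$ is bounded and lies in $L^s(\mathbb R)$ for all $s>1/\gamma$.*

*Let $\Gamma$ be a finite loopless multigraph with degrees $d_v\le q$. Place the kernel $\hat x_{t_v}(\Sigma\lambda)\in\mathfrak H^{\otimes d_v}$ at each vertex $v$, and contract along all edges. The result is*
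$$\int\prod_vx_{t_v}(u_v)\prod_{vv'\in\Gamma}|u_v-u_{v'}|^{-\gamma}\,du,\tag{2}$$
*and its absolute value is at most $C_\Gamma\prod_{vv'\in\Gamma}\omega(t_v-t_{v'})$.*

*Proof.* Cauchy–Schwarz for the positive definite kernel $|u-v|^{-q\gamma}$ gives $\omega\le\omega(0)$. Also, $\omega^q$ is the convolution of an integrable function with $|\cdot|^{-q\gamma}$, and the latter lies in $L^1+L^r$ for $r>1/(q\gamma)$. Thus $\omega^q\in(L^1+L^r)\cap L^\infty\subset L^r$.

Apply (F4) to the normalized measures $|x_{t_v}(u)|\,du$. This gives the absolute convergence of (2) and the stated bound.

To identify the contraction, replace $w$ by $e^{-\varepsilon|\lambda|}w$ on each edge. Fubini's theorem gives (2), with $|u|^{-\gamma}$ replaced by
$$K_\varepsilon(u)=\int e^{iu\lambda-\varepsilon|\lambda|}w(\lambda)\,d\lambda=\frac{\operatorname{Re}(\varepsilon-iu)^{-\gamma}}{\cos(\pi\gamma/2)}.$$
We have $|K_\varepsilon(u)|\le C|u|^{-\gamma}$ and $K_\varepsilon(u)\to|u|^{-\gamma}$. The spectral integral converges absolutely by Cauchy–Schwarz. Let $\varepsilon\to0$ and use dominated convergence on both sides. ∎

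## 3. Uniform nondegeneracy

Fix $k\ge1$ and $\rho\in[0,1]^k$. Choose unit vectors $v_1,\dots,v_k\in\mathbb R^{k+1}$ with $v_i\cdot v_j=\rho_i\rho_j$ for $i\ne j$. Let $\mathbf Y$ be isonormal on $\mathfrak H\otimes\mathbb R^{k+1}$, and put $Y^i(h)=\mathbf Y(h\otimes v_i)$. Each $Y^i$ is a copy of $Y$.

Given times $t_1,\dots,t_k$, write $X^i=X_{t_i}(Y^i)$. Call the times *separated* if $|t_i-t_j|\ge1$ for $i\ne j$.

**Lemma 4.** *Every negative moment of the Malliavin determinant of $(X^1,\dots,X^k)$ is bounded uniformly over $\rho$ and over separated times.*

*Proof.* Let $\zeta\in\mathbb R^k$ be a unit vector and $U=\sum\zeta_iX^i$. We first prove that for each $N$, uniformly in $\zeta$, $\rho$ and the times,
$$\mathbb P(\|DU\|\le\varepsilon)\le C_N\,\varepsilon^{N/(q-1)}.\tag{3}$$
By relabelling and stationarity, assume that $|\zeta_1|\ge k^{-1/2}$ and $t_1=0$.

*Directions.* For real $\eta\in C_c^\infty(\mathbb R)$, put $e_\eta=\hat\eta/(2\pi w)\in\mathfrak H$. Let $\partial_\eta$ be the derivative in the direction $e_\eta\otimes v_1$. Fourier inversion gives
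$$\partial_\eta\big[Z_j(y)(Y^i)\big]=j\,(v_i\cdot v_1)\,Z_{j-1}(y\eta)(Y^i).$$
Consequently
$$\partial_\eta\partial_{\eta'}U=0\ \text{ if }\eta\eta'=0,\qquad\partial_\eta^qU=q!\int y\,\eta^q,\quad\text{where } y=\sum_i\zeta_i(v_i\cdot v_1)^qx_{t_i}.\tag{4}$$

*Compactness.* The function $y$ belongs to
$$\mathcal Y=\Big\{b_1x_0+\sum_{i=2}^kb_ix_{s_i}:\ |b_1|\ge k^{-1/2},\ \max_i|b_i|\le1,\ |s_i|\ge1\Big\}.$$
This set is compact in $L^1_{\rm loc}$, because $s\mapsto x_s$ is continuous and tends to $0$ in $L^1_{\rm loc}$ as $|s|\to\infty$. It does not contain $0$. Indeed, the Fourier transform of a member is $\hat x_0$ times the nonzero analytic function $b_1+\sum_{j\ge2}b_je^{is_j\xi}$.

Each $y\in\mathcal Y$ admits $\eta_1,\dots,\eta_N\in C_c^\infty$ with disjoint supports and $\int y\eta_l^q\ne0$. To find them, take narrow bumps at $N$ Lebesgue points where $y\ne0$. These conditions are open in $y$. So there are $\delta>0$ and finitely many $N$-tuples such that, for each $y\in\mathcal Y$, one of them satisfies $|\int y\eta_l^q|\ge\delta$ for all $l$.

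*Small balls.* Fix that tuple. The vectors $e_{\eta_l}\otimes v_1$ are linearly independent. Write the component of $\mathbf Y$ in their span as $\sum_l z_l\,e_{\eta_l}\otimes v_1$, and condition on the orthogonal component. The Gaussian vector $z$ is independent of that component, and its density is bounded by a constant depending only on the tuple.

Conditionally, $U$ is a polynomial in $z$, and $\partial_{\eta_l}=\partial/\partial z_l$. By (4), $\partial U/\partial z_l$ is a polynomial in $z_l$ alone. It has degree $q-1$ and leading coefficient of modulus at least $\delta$. Factoring it shows that the set where its modulus is at most $C\varepsilon$ has length at most $C'\varepsilon^{1/(q-1)}$. The event $\|DU\|\le\varepsilon$ forces $z$ into a product of $N$ such sets. This proves (3).

Finally, let $\Lambda=\min_{|\zeta|=1}\|DU\|$, so that $\Lambda^2$ is the least eigenvalue of the Malliavin matrix. An $\varepsilon^2$-net of the unit sphere gives, for $\varepsilon\le1$,
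$$\mathbb P(\Lambda\le\varepsilon)\le\mathbb P\Big(\sum_i\|DX^i\|>\varepsilon^{-1}\Big)+C\varepsilon^{-2k}\sup_\zeta\mathbb P(\|DU\|\le2\varepsilon).$$
By (F1) and (3), this is uniformly $O(\varepsilon^A)$ for every $A$. ∎

We now combine Lemma 4, (F1), (F2) and Hölder's inequality. Let $f\in\mathcal E$ and $p>k$, let the times be separated, and let $G$ lie in a fixed finite sum of chaoses of $\mathbf Y$. Then
$$\Big|\mathbb E\Big[G\prod_{i=1}^kf^{(j_i)}(X^i)\Big]\Big|\le C\|f\|_p^k\,\|G\|_2,\tag{5}$$
with $C$ independent of $f$, $G$, $\rho$ and the times.

## 4. The high chaoses

**Proposition 5.** *Let $k\ge2$, $M\ge1$ and $p>k$. For all $f\in L^p(\mu)$ and all separated times,*
$$\Big|\mathbb E\prod_{i=1}^k\Pi_Mf(X_{t_i})\Big|\le C\|f\|_p^k\sum_\alpha\prod_{i<j}\omega(t_i-t_j)^{\alpha_{ij}}.$$
*The sum is over a finite set of loopless multigraphs $\alpha$ on $\{1,\dots,k\}$ with all degrees at least $M$. The constant does not depend on $f$.*

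*Proof.* By density, assume that $f\in C_c^\infty$. Put $F_i=f(X_{t_i})$. For a loopless multigraph $\alpha$ with degrees $d_i(\alpha)$, let $\Psi_\alpha(\rho)$ be the expectation of the contraction along $\alpha$ of the tensors $(D^{d_i(\alpha)}F_i)(Y^i)$. Thus $\Psi_0=\mathbb E\prod F_i(Y^i)$. Write $\alpha+ij$ for $\alpha$ with one more edge $ij$. We claim that
$$\partial_{\rho_i}\Psi_\alpha=\sum_{j\ne i}\rho_j\Psi_{\alpha+ij}\tag{6}$$
and
$$\mathbb E\prod_i\Pi_MF_i=\int_{[0,1]^k}\prod_i\frac{(1-\rho_i)^{M-1}}{(M-1)!}\;\partial_{\rho_1}^M\cdots\partial_{\rho_k}^M\Psi_0(\rho)\,d\rho.\tag{7}$$

Suppose first that the $F_i$ are polynomials in finitely many Gaussian coordinates. Then (6) is the formula for the derivative of a Gaussian expectation with respect to the covariance. Mehler's formula gives $\Psi_0=\mathbb E\prod_i\sum_n\rho_i^nJ_nF_i$, so (7) is Taylor's formula in each variable.

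Such polynomials are dense in every Sobolev space, and a contraction is bounded by the product of the Hilbert norms. Hence the $\Psi_\alpha$ converge uniformly in $\rho$ under approximation, and both identities extend to our $F_i$.

By (6), applying $\partial_{\rho_i}$ to a term $\rho^\nu\Psi_\alpha$ raises $d_i(\alpha)-\nu_i$ by one. It leaves $d_j(\alpha)-\nu_j$ unchanged for $j\neq i$. So only graphs with all degrees at least $M$ occur in (7).

By (1), $\Psi_\alpha$ is a finite sum of terms $\mathbb E[G\prod f^{(j_i)}(X^i)]$. Here $G$ is a complete contraction of tensors $(D^bX_{t_i})(Y^i)$. It has $\alpha_{ij}$ edges between the tensors with index $i$ and those with index $j$, and it lies in a fixed finite sum of chaoses.

Apply the diagram formula to $\mathbb EG^2$. The result is a finite sum, with bounded coefficients, of contractions (2) along loopless $q$-regular multigraphs. Each of these graphs contains two copies of the edges of $G$. Lemma 3 and the boundedness of $\omega$ give, for arbitrary times,
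$$\|G\|_2\le C\prod_{i<j}\omega(t_i-t_j)^{\alpha_{ij}}.\tag{8}$$
Now apply (5) and (7). ∎

Put $R_M(t)=R_M^f(t)=\int_0^t\Pi_Mf(X_s)\,ds$.

**Proposition 6.** *Let $1\le r<p<\infty$. For each sufficiently large $M$ there is $C$ such that, for all $f\in L^p(\mu)$ and $t\ge1$,*
$$\|R_M(t)\|_r\le C\|f\|_p\,t^{\max(1/r,\,1/2)}.\tag{9}$$
*If $p>2$, then also*
$$\lim_{N\to\infty}\ \sup_{t\ge1}\ t^{-1/2}\|R_N(t)\|_2=0.\tag{10}$$

*Proof.* For $r=1$, (9) follows from (F1).

Next let $r=k$ be an even integer and $M>(k-1)/\gamma$. For finitely many reals $\xi_a$, put $s_l=\sum_a\xi_a^l$. Then
$$s_1^k\le2\sum_{a_1,\dots,a_k\ \rm distinct}\xi_{a_1}\cdots\xi_{a_k}+C_ks_2^{k/2}.\tag{11}$$
Indeed, by Newton's identities the sum over distinct indices equals $s_1^k$ plus a linear combination of other products of the $s_l$, of total degree $k$. Since $|s_l|\le s_2^{l/2}$ for $l\ge2$, each such product has modulus at most $|s_1|^js_2^{(k-j)/2}$ with $j<k$. Young's inequality gives (11).

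Apply (11) to $\xi_a=\int_{[a,a+1]\cap[0,t]}\Pi_Mf(X_s)\,ds$, separately for even and odd integers $a$. Minkowski's inequality gives $\mathbb Es_2^{k/2}\le C\|f\|_p^kt^{k/2}$. Points in distinct intervals of the same parity are separated. So by Proposition 5 the expectation of the remaining sum is at most
$$C\|f\|_p^k\sum_\alpha\int_{[0,t]^k}\prod_{i<j}\omega(t_i-t_j)^{\alpha_{ij}}\,dt_1\cdots dt_k.$$

Each $i$ has a neighbour $j$ with $\alpha_{ij}\ge M/(k-1)>1/\gamma$, and for such a pair $\omega^{\alpha_{ij}}$ is integrable. These pairs form a graph without isolated vertices, hence with at most $k/2$ components. Keep a spanning forest of this graph, bound the other factors by constants, and integrate leaf by leaf. The integral is $O(t^{k/2})$, which proves (9) for $r=k$.

We now have (9) for $r=1,2,4,6,\dots$, in each case for every $p>r$. Riesz–Thorin interpolation of the linear map $f\mapsto R_M^f(t)$ between consecutive values gives the general case.

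To prove (10), fix $M>1/\gamma$ and $g\in C_c^\infty$. For $N\ge M$, orthogonality gives
$$\|R_N^{f-g}(t)\|_2\le\|R_M^{f-g}(t)\|_2\le C\|f-g\|_p\sqrt t.$$
The derivatives of $g$ are bounded, so (1) and (8) give
$$N\|R_N^g(t)\|_2^2\le\mathbb E\Big\|D^M\!\int_0^tg(X_s)\,ds\Big\|^2\le C_g\iint_{[0,t]^2}\omega(s-s')^M\,ds\,ds'\le C_g't.$$
Let $N\to\infty$, and then let $g\to f$ in $L^p(\mu)$. ∎

## 5. The individual chaoses

Extend $Z_j$ complex-linearly. For $1\le b\le q$ put
$$A_b(\xi)=\frac{q!}{(q-b)!}\,Z_{q-b}(e^{i\xi\cdot}x_0),\qquad a_b(\xi)=\|A_b(\xi)\|_2.$$
Then $D^bX_0(\lambda)=A_b(\Sigma\lambda)$. We have
$$\mathbb E|Z_j(y)|^2\le j!\iint|y(u)y(v)|\,|u-v|^{-j\gamma}\,du\,dv.\tag{12}$$
By (12) and dominated convergence, $A_b:\mathbb R\to L^2(\Omega)$ is bounded and continuous.

The function $\psi_b=a_b^2\,w_{b\gamma}$ has integral $\mathbb E\|D^bX_0\|^2<\infty$, and it is at most $C|\xi|^{b\gamma-1}$. Therefore
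$$\psi_b\in L^r(\mathbb R)\quad\text{whenever }0\le1-1/r<b\gamma.\tag{13}$$
Write $\lambda_B=\sum_{i\in B}\lambda_i$ and $U_\pi(\lambda)=\prod_{B\in\pi}a_{|B|}(\lambda_B)^2$.

**Lemma 7.** *Let $p>1$ and $n\ge1$. The functional $c_n$ extends continuously to $L^p(\mu)$. For $f\in L^p(\mu)$ we have $J_nf(X_t)=I_n(e^{it\Sigma\lambda}\phi_n)$, where $\phi_n$ is symmetric, bounded and continuous, and*
$$\phi_n(0)=\frac{c_n(f)}{n!},\qquad|\phi_n|^2\le C\|f\|_p^2\sum_\pi U_\pi.\tag{14}$$
*Suppose in addition that $x(s)=O(|s|^{-L})$, $0<\beta\le1$ and $\beta<L-1+(q-n)_+\gamma/2$. Then*
$$|\phi_n(\lambda)-\phi_n(0)|\le C\|f\|_p|\lambda|^\beta.\tag{15}$$

*Proof.* Let $f\in\mathcal E$. Stroock's formula $n!\,\phi_n=\mathbb ED^nf(X_0)$ and (1) give
$$n!\,\phi_n(\lambda)=\sum_\pi\mathbb E\Big[f^{(|\pi|)}(X_0)\prod_{B\in\pi}A_{|B|}(\lambda_B)\Big].$$
Since $A_b(0)=\partial_a^bX^{[a]}|_{a=0}$, the value at $\lambda=0$ is $c_n(f)$. Inequality (5) with $k=1$, Hölder's inequality and (F1) give the continuity of $\phi_n$ and the bound in (14). They also give
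$$|\phi_n(\lambda)-\phi_n(0)|\le C\|f\|_p\sum_\pi\sum_{B\in\pi}\|A_{|B|}(\lambda_B)-A_{|B|}(0)\|_2.$$

For $b\le\min(n,q)$, (12) and $|e^{i\xi u}-1|\le2|\xi u|^\beta$ yield
$$\|A_b(\xi)-A_b(0)\|_2^2\le C|\xi|^{2\beta}\iint|uv|^\beta|x(u)x(v)|\,|u-v|^{-(q-b)\gamma}\,du\,dv.$$
By Cauchy–Schwarz, it suffices to check that this integral is finite separately for a compactly supported part of $x$ and for its tail. The first follows from $x\in\mathcal K$. For the second, $(1+|u|)^{\beta-L}\in L^r$ with $1/r=1-(q-b)\gamma/2$, and the Hardy–Littlewood–Sobolev inequality applies. (For $b=q$ this is just integrability.) This proves (15).

Finally, $f\mapsto\phi_n$ is continuous for the $L^p(\mu)$ norm as a map into $C_b(\mathbb R^n)$, by (14), and as a map into $\mathfrak H^{\otimes n}$, by (F1). All the claims extend by density. ∎

For $n\ge2$ and $U:\mathbb R^n\to[0,\infty)$, define
$$U_z(\lambda_1,\dots,\lambda_{n-1})=U(\lambda)\prod_{i=1}^nw(\lambda_i)\Big|_{\Sigma\lambda=z},\qquad\mathcal PU(z)=\int_{\mathbb R^{n-1}}U_z.$$
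For $n=1$ put $\mathcal PU=Uw$. With $\Delta_t(z)=\int_0^te^{isz}ds$, we have
$$S_n(t):=\int_0^tJ_nf(X_s)\,ds=I_n\big(\phi_n\Delta_t(\Sigma\lambda)\big),\qquad\mathbb ES_n(t)^2=n!\int|\Delta_t|^2\,\mathcal P|\phi_n|^2.\tag{16}$$

We will use Fejér's theorem in the following form. If $\psi\ge0$ is integrable and bounded near $0$, then $t^{-1}\int|\Delta_t|^2\psi$ is bounded. Its upper limit as $t\to\infty$ is at most $2\pi\limsup_{z\to0}\psi(z)$. It converges to $2\pi\psi(0)$ if $\psi$ is continuous at $0$.

For $n\ge2$, call $U$ *regular* if $\mathcal PU\in L^1(\mathbb R)$ and $U_z\to U_0$ in $L^1(\mathbb R^{n-1})$ as $z\to0$. Finite sums of regular functions are regular. By generalized dominated convergence, so is any nonnegative continuous function dominated by a regular one.

**Lemma 8.** *For $n\ge2$ the following functions are regular:*

* **(R1)** *$U_\pi$, if $n\gamma>1$;*
* **(R2)** *$\mathbf 1_{|\lambda_i|>\delta}\,U_\pi$, for any $\delta>0$;*
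* **(R3)** *$|\lambda_i|^{2\beta}\mathbf 1_{[-1,1]^n}$, if $\beta>0$ and $n\gamma+2\beta>1$.*

*Proof.* In each case $\mathcal PU\in L^1$ and $U_z\to U_0$ almost everywhere. By Scheffé's lemma it suffices to show that $\mathcal PU$ is finite and continuous. We use Young's inequality: a convolution of two or more functions in spaces $L^{r_j}$ with $\sum(1-1/r_j)=1$ is bounded and continuous.

(R1) Here $\mathcal PU_\pi$ is the convolution of the $\psi_{|B|}$, $B\in\pi$. There are at least two blocks, since $n>q$. Use (13) with $1-1/r_B=|B|/n$.

(R2) For the block containing $i$, of size $b$, the factor $\psi_b$ is replaced by
$$\tilde\psi_b=a_b^2\cdot\big((w\mathbf 1_{|\cdot|>\delta})*w_{(b-1)\gamma}\big),$$
with the convolution omitted if $b=1$. This function is bounded, and it is continuous if $b\ge2$.

To see this for $b\ge2$, split $w_{(b-1)\gamma}$ at $|\xi|=1$. The inner part is integrable. The outer part and $w\mathbf 1_{|\cdot|>\delta}$ are bounded, and their decay exponents add up to $2-b\gamma>1$, so they lie in dual Lebesgue spaces.

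If $\pi$ has one block, then $b=n\ge2$ and we are done. Otherwise $\mathcal PU$ is the convolution of $\tilde\psi_b$ with an integrable function.

(R3) Here $\mathcal PU$ is a convolution of $n$ compactly supported functions. Of these, $n-1$ lie in $L^r$ for $0\le1-1/r<\gamma$, and one lies in $L^r$ for $0\le1-1/r<\min(1,\gamma+2\beta)$. These upper bounds add up to more than $1$. ∎

**Proposition 9.** *Let $f\in L^p(\mu)$ with $p>1$. Limits below are in the sense of finite-dimensional distributions.*

* **(A)** *If $n\gamma<1$, then $\mathbb ES_n(t)^2\le Ct^{2-n\gamma}$ and $T^{-1+n\gamma/2}S_n(T\cdot)\to\phi_n(0)Z^{(n)}$.*
* **(B)** *If $|\phi_n|\le C|\lambda|^\beta$ with $\beta>0$ and $n\gamma+2\beta<1$, then $\mathbb ES_n(t)^2\le Ct^{2-n\gamma-2\beta}$.*
* **(C)** *Suppose that $n\gamma>1$, or that $|\phi_n|\le C|\lambda|^\beta$ with $n\gamma+2\beta>1$. Then $\mathbb ES_n(t)^2/t$ is bounded and has a limit $\sigma_n^2$ as $t\to\infty$. For finitely many such $n$, the processes $T^{-1/2}S_n(T\cdot)$ converge jointly to independent Brownian motions with variances $\sigma_n^2$. If $n\gamma>1$ and $c_n(f)\neq0$, then $\sigma_n>0$.*
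* **(D)** *If $n\gamma=1$, then $\mathbb ES_n(t)^2\le Ct\log(2+t)$ and $(T\log T)^{-1/2}S_n(T\cdot)\to\sqrt{2\,n!}\,\phi_n(0)W$.*

*Proof.* **(A) and (B).** We have $\mathcal P|\phi_n|^2\le Cw_{n\gamma}$ in case (A) and $\mathcal P|\phi_n|^2\le Cw_{n\gamma+2\beta}$ in case (B). The bounds follow from (16).

The map $h\mapsto T^{-\gamma/2}h(\cdot/T)$ is an isometry of $\mathfrak H$. Hence the process $T^{-1+n\gamma/2}S_n(Tt)$ has the same law as $I_n(\phi_n(\lambda/T)\Delta_t(\Sigma\lambda))$. By dominated convergence, the latter tends to $\phi_n(0)Z_t^{(n)}$ in $L^2$.

**(C).** If $n=1$, then $\mathcal P|\phi_1|^2(z)\to0$ as $z\to0$, and the claims hold with $\sigma_1=0$.

Let $n\ge2$ and $U=|\phi_n|^2$. If $n\gamma>1$, then $U$ is regular by (14) and (R1). Otherwise
$$U\le C\sum_i|\lambda_i|^{2\beta}\mathbf 1_{[-1,1]^n}+C\sum_{i,\pi}\mathbf 1_{|\lambda_i|>1}U_\pi,$$
and $U$ is regular by (R2) and (R3).

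Fejér's theorem gives the variance claims, with $\sigma_n^2=2\pi\,n!\,\mathcal PU(0)$. This is positive if $\phi_n(0)\ne0$, because $\phi_n$ is continuous. Since the increments are stationary, the covariances converge to $\sigma_n^2\min(s,t)$. By (F3), it remains to show that the contractions of $h_T=T^{-1/2}\phi_n\Delta_T(\Sigma\lambda)$ tend to zero.

Let $E_\Lambda=\{\lambda\in[-\Lambda,\Lambda]^n:U\prod_i w(\lambda_i)\le\Lambda\}$. Since $U_z\to U_0$ in $L^1$,
$$\lim_{\Lambda\to\infty}\limsup_{z\to0}\mathcal P(U\mathbf 1_{E_\Lambda^c})(z)=0.$$
By Fejér's theorem, $\limsup_T\|h_T\mathbf 1_{E_\Lambda^c}\|\to0$ as $\Lambda\to\infty$. Because $\|h\otimes_jh'\|\le\|h\|\|h'\|$, we may therefore replace $h_T$ by $h_T'=h_T\mathbf 1_{E_\Lambda}$ with $\Lambda$ fixed.

Put $d_T=|\Delta_T|\mathbf 1_{[-n\Lambda,n\Lambda]}$. Then
$$|h_T'|\prod_iw(\lambda_i)^{1/2}\le(\Lambda/T)^{1/2}\,\mathbf 1_{[-\Lambda,\Lambda]^n}\,d_T(\Sigma\lambda).$$
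Hence, for $1\le j<n$,
$$\|h_T'\otimes_jh_T'\|\le\frac{C_\Lambda}T\|d_T*d_T\|_{L^2}\le\frac{C_\Lambda}T\|d_T\|_{L^1}\|d_T\|_{L^2}=O\Big(\frac{\log T}{\sqrt T}\Big).$$

**(D).** Let $\chi(\lambda)=\prod_ie^{-|\lambda_i|/2}$ and $V(t)=I_n(\chi\,\Delta_t(\Sigma\lambda))$. The function $K_1$ from the proof of Lemma 3 is bounded, and $K_1(u)\sim|u|^{-\gamma}$ at infinity. Thus
$$\mathbb EV(t)^2=n!\iint_{[0,t]^2}K_1(s-s')^n\,ds\,ds'\sim2\,n!\,t\log t.$$
For $1\le j<n$, the squared norm of the $j$th contraction of the kernel of $V(T)$ is at most
$$CT^2\int_{[0,1]^4}|s_1-s_2|^{-j\gamma}|s_3-s_4|^{-j\gamma}|s_1-s_3|^{j\gamma-1}|s_2-s_4|^{j\gamma-1}\,ds.$$
Integrating out $s_2$ and $s_3$ leaves at most $C(1+|\log|s_1-s_4||)^2$, so the integral is finite. By (F3), $(T\log T)^{-1/2}V(T\cdot)\to\sqrt{2\,n!}\,W$.

Given $\varepsilon>0$, continuity and (14) provide $\delta>0$ such that
$$|\phi_n-\phi_n(0)\chi|^2\le\varepsilon\chi^2+C\sum_i\mathbf 1_{|\lambda_i|>\delta}\Big(\chi^2+\sum_\pi U_\pi\Big).$$
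The last sum is regular by (R2), whose proof also applies to $\chi^2$. Hence
$$\mathbb E|S_n(t)-\phi_n(0)V(t)|^2\le\varepsilon\,\mathbb EV(t)^2+C_\varepsilon t,$$
which proves (D). ∎

## 6. Proof of Theorem 1

Fix $r\in(1/\kappa,p)$, and take $M>m$ large enough for Proposition 6. Decompose
$$S=\sum_{n=1}^{M-1}S_n+R_M.$$

**Chaoses below the rank.** Let $n<m$ with $n\gamma\le1$, and put $\beta_0=1-\kappa-n\gamma/2\in[0,\frac12)$. We claim that
$$|\phi_n(\lambda)|\le C|\lambda|^\beta\quad\text{for all }\beta>\beta_0\text{ close enough to }\beta_0.\tag{17}$$
Under (a), $\phi_n=0$. Under (b), $\phi_n(0)=0$ and
$$L-1+(q-n)_+\gamma/2>H-\kappa+(q-n)\gamma/2=\beta_0,$$
so (15) applies. This proves the claim. Note that $n\gamma+2\beta_0=\min(m\gamma,1)$.

**Case $m\gamma<1$.** For $n<m$, (17) and (B) give $\|S_n(t)\|_2=o(t^\kappa)$. For $n>m$ the same follows from (A), (C) or (D). By (9), $\|R_M(t)\|_r=o(t^\kappa)$. So the finite-dimensional limit is that of $S_m$, which is given by (A).

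**Case $m\gamma=1$.** By (17), part (C) applies to every $n\ne m$. These terms and $R_M(t)$ are $O(\sqrt t)$ in $L^r$. The limit is that of $S_m$, which is given by (D).

**Case $m\gamma>1$.** By (17), part (C) applies to every $n\geq1$. Orthogonality and (9) give $\sigma^2:=\sum_n\sigma_n^2<\infty$. For each $N$, the process $T^{-1/2}\sum_{n<N}S_n(T\cdot)$ converges to a Brownian motion with variance $\sum_{n<N}\sigma_n^2$. By (10) we may let $N\to\infty$. This gives the finite-dimensional limit $\sigma W$, and also $\mathbb ES(T)^2/T\to\sigma^2$.

If $c_n(f)\ne0$ for some $n\ge1$, then $n\ge m$, so $\sigma\ge\sigma_n>0$.

**Tightness.** For $t\ge1$, the bounds above and (F1) give $\|S(t)\|_r\le Ct^\kappa$, with an extra factor $\sqrt{\log(2+t)}$ when $m\gamma=1$. For $t\le1$ this also holds, since $\|S(t)\|_r\le2t\|f\|_p$.

The increments of $S$ are stationary. So for $T\ge2$ the normalized process $\tilde S_T$ satisfies
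$$\|\tilde S_T(t)-\tilde S_T(s)\|_r\le C|t-s|^\kappa,\qquad s,t\in[0,1].$$
Since $\kappa r>1$, Kolmogorov's criterion gives tightness in $C^\theta[0,1]$ for $\theta<\kappa-1/r$. Let $r\uparrow p$. ∎

## 7. Proof of Theorem 2

**Part 1.** By scaling, assume that $\nu=x(u)\,du$ is a probability measure. Consider $N$ vertices with $q$ legs each. Let $\mathcal G_n$ be the set of partial matchings of the legs that leave $n$ legs free and never match two legs of the same vertex. Each $\Gamma\in\mathcal G_n$ has $E=(Nq-n)/2$ edges.

Put $K_\Gamma=\prod_{vv'\in\Gamma}|u_v-u_{v'}|^{-\gamma}$. The diagram formula and Lemma 3 give
$$\mathbb E(X^{[a]})^N=\sum_na^nV_n,\qquad V_n=\sum_{\Gamma\in\mathcal G_n}\int K_\Gamma\,d\nu^{\otimes N}.$$
Thus $c_n(y^N)=n!\,V_n$. For fixed $n$ and large $N$, $V_n$ is positive if $Nq-n$ is even and zero otherwise.

Deleting an edge from a member of $\mathcal G_n$ gives a member of $\mathcal G_{n+2}$, and each of these arises at most $\binom{n+2}2$ times. By the arithmetic–geometric mean inequality,
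$$\binom{n+2}2V_{n+2}\ge\sum_{\Gamma\in\mathcal G_n}\sum_{e\in\Gamma}\int K_{\Gamma-e}\,d\nu^{\otimes N}\ge E\sum_{\Gamma\in\mathcal G_n}\int K_\Gamma^{1-1/E}\,d\nu^{\otimes N}.$$

The function $\Phi(s)=\log\int K_\Gamma^s\,d\nu^{\otimes N}$ is convex. Fix $\varepsilon>0$ with $(1+\varepsilon)q\gamma<1$. Since $x$ is bounded, (F4) gives $\Phi(1+\varepsilon)\le CE$. Jensen's inequality gives
$$\Phi(1)\ge-\gamma E\iint\log|u-v|\,d\nu(u)\,d\nu(v)\ge-CE.$$
The constants do not depend on $N$ or $\Gamma$. By convexity,
$$\Phi(1)-\Phi(1-1/E)\le\frac{\Phi(1+\varepsilon)-\Phi(1)}{\varepsilon E}\le C.$$
Hence $V_{n+2}/V_n\to\infty$ as $N\to\infty$ with $Nq-n$ even.

Let $N\to\infty$ with $Nq-m$ even. Then $c_n(y^N)/c_m(y^N)\to0$ for every $n<m$. So, on polynomials, $c_m$ is not a linear combination of $c_1,\dots,c_{m-1}$, and some polynomial has shift rank $m$.

The continuous linear map $(c_1,\dots,c_m):L^2(\mu)\to\mathbb R^m$ has the same range on every dense subspace. This gives the claim for $C_c^\infty$.

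**Part 2.** Note that $1<L<\frac32$. Take $f(y)=y$ and
$$x(s)=(L-1)s^{-L}\mathbf 1_{s>1}-\mathbf 1_{[0,1]}(s).$$
Then $\mathbb EX^{[a]}=a^q\int x=0$, so all $c_n(f)$ vanish. Also
$$\operatorname{Re}\hat x(\xi)=\int(\cos\xi s-1)\,x(s)\,ds\sim-c|\xi|^{L-1}\qquad(\xi\to0)$$
with $c>0$. Therefore, for large $T$,
$$\mathbb ES(T)^2=q!\int|\Delta_T|^2|\hat x|^2w_{q\gamma}\ge c'\,T^{2(1+H-L)}.$$
Since $1+H-L>\kappa$, the normalized variances diverge. In a fixed chaos this rules out tightness, by (F1) and the Paley–Zygmund inequality.

**Part 3.** We first record a variance bound that is uniform in $f$. For $t\ge1$ and $z'\in\mathbb R$,
$$\int|\Delta_t(z+z')|^2\psi_b(z)\,dz\le C\iint_{[0,t]^2}|s-s'|^{-b\gamma}\,ds\,ds'\le Ct^{2-\gamma}.$$
Since $\mathcal PU_\pi$ is a convolution of the integrable functions $\psi_b$, it follows that $\int|\Delta_t|^2\mathcal PU_\pi\le Ct^{2-\gamma}$. Combine this with (14), (16) and (9). For any nonzero kernel in $\mathcal K$ and any $\varepsilon>0$, we obtain
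$$\mathbb ES(t)^2\le C_\varepsilon\big(\|f\|_{1+\varepsilon}^2\,t^{2-\gamma}+\|f\|_{2+\varepsilon}^2\,t\big).\tag{18}$$

Since $q=2$, we can write $X_0=\sum_i\ell_i(g_i^2-1)$ with independent standard Gaussians $g_i$. Here $\ell=\max_i\ell_i>0$, because $x\geq0$. Choose $\tau$ with $\kappa<2\ell\tau<1/p$, so that $e^{\tau y}\in L^p(\mu)$. By the density argument of Part 1, there is $g\in C_c^\infty$ such that $f(y)=e^{\tau y}-g(y)$ has $c_n(f)=0$ for $1\le n<m$.

The process $\bar X_t=\delta^{-1}\int_t^{t+\delta}X_s\,ds$ is again a moving average with kernel in $\mathcal K$. Its top eigenvalue $\bar\ell$ tends to $\ell$ as $\delta\to0$, since $\bar X_0\to X_0$ in $L^2$. Fix $\delta$ and $u$ with $\kappa/\tau<u<2\bar\ell$. Considering the top Gaussian coordinate gives
$$P_T:=\mathbb P(\bar X_0>u\log T)\ge T^{-u/(2\bar\ell)-o(1)}.$$

Let $N_T$ be the measure of $\{t\in[0,T-\delta]:\bar X_t>u\log T\}$. Apply (18) to $\bar X$ and an indicator function. For small $\varepsilon$,
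$$\frac{\operatorname{Var}N_T}{(\mathbb EN_T)^2}\le C\big(P_T^{-2\varepsilon}\,T^{-\gamma}+P_T^{-1-\varepsilon}\,T^{-1}\big)\longrightarrow0.$$
So, with probability tending to one, some $t\in[0,T-\delta]$ has $\bar X_t>u\log T$. For this $t$, Jensen's inequality gives $S(t+\delta)-S(t)\ge\delta T^{\tau u}-C$. Since $\tau u>\kappa$, tightness fails. ∎

**Remark 10.** For $q=2$, every nonconstant polynomial $f$ has chaos rank exactly $2$. The first chaos vanishes by symmetry. Write $X_0=\sum\ell_i(g_i^2-1)$. By Lemma 4 infinitely many $\ell_i$ are nonzero. They tend to $0$, so they take infinitely many values.

The size-biased version of $\chi^2_1$ is $\chi^2_3$. Hence $\mathbb E[f(X_0)(g_i^2-1)]=Q(\ell_i)-Q(0)$, where $Q(\ell)=\mathbb Ef(X_0+\ell\chi_2^2)$ and $\chi^2_2$ is independent of $X_0$. Since $Q$ is a nonconstant polynomial, these numbers cannot all vanish.
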